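\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\def\calA{\mathcal{A}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\calY{\mathcal{Y}}
\def\FF{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Iw{\mathrm{Iw}}
\def\Sp{\mathrm{Sp}}
\def\hgt{\mathrm{ht}}

\begin{document}
\title[Components of quaternionic unitary Rapoport-Zink spaces]{Irreducible components of quaternionic unitary Rapoport-Zink spaces with Iwahori level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G18, Secondary 20G25}
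\keywords{Shimura varieties, Rapoport-Zink spaces, affine Deligne-Lusztig varieties}

\begin{abstract}
We study the reduced scheme of the basic Rapoport-Zink space with Iwahori level structure for the quaternionic unitary group of degree $n$. For $n=2$, H.~Wang showed that its irreducible components have dimensions $2$ and $3$. We determine the dimensions of all irreducible components in every degree: for $n\geq 3$ they are exactly the integers $d$ with $\lfloor (n+1)^2/4\rfloor<d\leq n(n+1)/2$. We also show that the number of orbits of components grows at least exponentially with $n$, and we classify the components for $n=3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $p$ be an odd prime and $D$ the quaternion division algebra over $\QQ_p$. This article concerns the supersingular locus, at Iwahori level, of the Shimura varieties whose group at $p$ is the non-split inner form $\mathrm{GU}_D(n)$ of $\mathrm{GSp}(2n)$. At this level a supersingular locus need not be equidimensional, so its dimension accounts only for its largest components. Our aim is to find the dimensions of all the components. The closest earlier results are the following.

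\begin{enumerate}
\item Wang described the case $n=2$, at a maximal parahoric level in \cite{Wang-1} and at Iwahori level in \cite{Wang-2}. That case is fully Hodge-Newton decomposable in the sense of \cite{GHN19}. The cases $n\geq3$ are not.
\item G\"ortz, He and Rapoport \cite{GHR} give a criterion for a basic locus to have the same dimension as the Shimura variety. It holds in our situation and accounts for the largest dimension in Theorem \ref{thm2}.
\item Terakado, Xue and Yu \cite{TXY} count supersingular components for quaternionic unitary groups of any degree, at primes where the quaternion algebra is unramified.
\item G\"ortz and Yu \cite{GY12} study the supersingular locus of the Siegel variety at Iwahori level by means of the $p$-rank zero locus. Schremmer and Viehmann \cite{SV} treat pairs $(G,\mu)$ of depth less than $2$.
\end{enumerate}

\subsection{Results on the Rapoport-Zink space}
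Let $\calM_{\Iw}$ be the reduced scheme of the height zero part of the basic Rapoport-Zink space for $\mathrm{GU}_D(n)$ with Iwahori level structure, see \S\ref{datum}. It carries an action of $\Sp(C)$, where $C$ is a symplectic space of dimension $2n$ over $\QQ_p$. We start from the following part of the main theorem of \cite{Wang-2}.

\begin{thm}[\cite{Wang-2}]\label{thm1}
For $n=2$ the irreducible components of $\calM_{\Iw}$ fall into three types. Two of them have dimension $3$, and the third is $\PP^1\times\PP^1$.
\end{thm}

Our main result measures the failure of equidimensionality in all higher degrees.

\begin{thm}\label{thm2}
Let $n\geq3$. The scheme $\calM_{\Iw}$ has an irreducible component of dimension $d$ if and only if
\[
\Big\lfloor\frac{(n+1)^2}{4}\Big\rfloor+1\ \leq\ d\ \leq\ \frac{n(n+1)}2 .
\]
In particular its components have exactly $\lfloor n^2/4\rfloor$ different dimensions.
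\end{thm}

Purity of the Newton stratification gives the lower bound $\lfloor (n+1)^2/4\rfloor$. The surfaces in Theorem \ref{thm1} attain this bound, and Theorem \ref{thm2} shows that it is never attained again.

The three types in Theorem \ref{thm1} have analogues in every degree, but these no longer exhaust the components. A lattice $\Lambda\subset C$ is a \emph{vertex lattice of type $t$} if $\Lambda^\vee\subset\Lambda\subset p^{-1}\Lambda^\vee$ and $\Lambda/\Lambda^\vee$ has length $2t$.

\begin{thm}\label{thm3}\hfill
\begin{enumerate}
\item Each vertex lattice $\Lambda$ of type $t$ gives an irreducible component $\calY_\Lambda$ of $\calM_{\Iw}$, of dimension $n(n+1)/2-\min(t,n-t)$. Up to perfection it is a closed Deligne-Lusztig variety for $\Sp(2t)\times\Sp(2n-2t)$. Two such components meet if and only if one lattice contains the other.
\item The number of $\Sp(C)$-orbits of irreducible components is at least $3^{n/2}$ for even $n$, and at least $2\cdot3^{(n-1)/2}$ for odd $n$.
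\item For $n=3$ there are exactly eight orbits, two of dimension $6$ and six of dimension $5$.
\end{enumerate}
\end{thm}

For $n\geq4$ we do not obtain a list of all the orbits.

Here is the idea of the proof of Theorem \ref{thm2}. For the lower bound, we show that every component, apart from some of the $\calY_\Lambda$, lies in a component of the ambient special fiber which contains no $\mu$-ordinary point. This saves one step in the purity argument. For existence, it is enough to find an open subset of $\calM_{\Iw}$ of each dimension. We choose Kottwitz-Rapoport strata that are open in $\calM_{\Iw}$ and shrink them by the open step of Deligne-Lusztig reduction. We then bound the dimension from below by purity, and from above by a version of the virtual dimension of \cite{He14} in which a partial order replaces the Weyl chamber. The device of matching purity against virtual dimension is taken from \cite{MV20}.

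\subsection{Results on the supersingular locus}
Let $B$ be an indefinite quaternion algebra over $\QQ$ which is ramified at $p$. Let $Sh^{ss}_{\Iw}$ be the supersingular locus of the Shimura variety for $\mathrm{GU}_B(n)$ with Iwahori level at $p$ and sufficiently small level away from $p$, see \S\ref{shimura}.

\begin{thm}\label{thm4}
For $n\geq3$, the dimensions of the irreducible components of $Sh^{ss}_{\Iw}$ are exactly the integers $d$ with $\lfloor (n+1)^2/4\rfloor<d\leq n(n+1)/2$.
\end{thm}

\subsection{Notations and conventions}
Let $\FF=\overline{\FF}_p$ and $W_0=W(\FF)$, with Frobenius $\sigma$. We put
\[
k=\lfloor n/2\rfloor,\qquad T_r=r(r+1)/2 .
\]
Thus $k(n-k)=\lfloor n^2/4\rfloor$ and $T_n-k(n-k)=\lfloor(n+1)^2/4\rfloor$. The elements of $\HH=\frac12+\ZZ$ are called \emph{points}, and their residues modulo $2n$ are called \emph{classes}. Intervals are sets of points. For $x\in(0,n)$ we write $x^*=n-x$, so that $x+n$ and $-x^*$ have the same class. The empty scheme has dimension $-\infty$.

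\section{Quaternionic unitary Rapoport-Zink spaces}

\subsection{The local datum}\label{datum}
Write $D=\QQ_{p^2}[\Pi]$ with $\Pi^2=p$ and $\Pi a=\sigma(a)\Pi$ for $a\in\QQ_{p^2}$. Equip $D$ with the involution which fixes $\Pi$ and acts by $\sigma$ on $\QQ_{p^2}$. Fix a non-degenerate alternating form $(\cdot,\cdot)$ on $D^n$ compatible with this involution, and a maximal self-dual periodic chain of $\mathcal O_D$-lattices. Fix also a polarized $p$-divisible group over $\FF$ of dimension $2n$, isoclinic of slope $1/2$, with a compatible action of $\mathcal O_D$. We impose the Kottwitz condition that $a\in\mathcal O_D$ has characteristic polynomial $(T^2-\mathrm{Trd}(a)T+\mathrm{Nrd}(a))^n$ on Lie algebras.

Let $\calN_{\Iw}$ be the associated Rapoport-Zink space \cite[Theorem 3.25]{RZ96}. Let $\calM_{\Iw}$ be the reduced scheme of the open and closed part on which the quasi-isogeny preserves the polarization up to a unit. For $n=2$ this is the scheme of \cite{Wang-2}.

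The isocrystal of the framing object splits as $N_0\oplus N_1$ under $\QQ_{p^2}$. On $N_0$ we have the slope zero operator $\tau=\Pi^{-1}F$ and the symplectic form $(x,\Pi y)$. Put $C=N_0^{\tau=1}$. The group $\mathrm{GSp}(C)$ acts on $\calN_{\Iw}$, and the reduced scheme of $\calN_{\Iw}$ is a disjoint union of translates of $\calM_{\Iw}$.

\subsection{Lattice description}
A \emph{chain} in $N_0$ is an increasing sequence of lattices $(L_t)_{t\in\ZZ}$, with successive quotients of length one, such that $L_{t-2n}=pL_t$ and $L_t^\vee=L_{-t}$. The next lemma is the computation of \cite[\S2.3]{Wang-2} in degree $n$.

\begin{lemma}\label{lattice}
The set $\calM_{\Iw}(\FF)$ is the set of chains with $L_{t-n}\subset\tau L_t\subset L_{t+n}$ for all $t$.
\end{lemma}

\begin{proof}
A maximal self-dual chain of $\mathcal O_D$-stable lattices in $N_0\oplus N_1$ has the form $M_t=L_t\oplus\Pi L_{t+n}$ for a unique chain $L_\bullet$. Here $M_t^\perp=M_{-t-n}$. Stability under $F=\Pi\tau$ and $V=\Pi\tau^{-1}$ is equivalent to the stated inclusions. The Kottwitz condition then holds because $\tau$ preserves volumes.
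\end{proof}

By Dieudonn\'e theory over perfect rings \cite{Lau}, the same computation works over any perfect $\FF$-algebra. As in \cite[\S3]{Zhu}, it identifies the perfection of $\calM_{\Iw}$ with the closed subscheme $X$ of the Witt vector affine flag variety of $\Sp(C)$ \cite{BS} defined by these inclusions. Perfection does not affect irreducible components or dimensions, so we work with $X$.

\subsection{The Kottwitz-Rapoport stratification}
Let $\Gamma$ be the group generated by $x\mapsto-x$ and $x\mapsto x+2n$. The affine Weyl group $W$ of $\Sp(C)$ is the group of permutations of $\HH$ commuting with $\Gamma$. Its simple reflections are $s_0,\dots,s_n$, where $s_t$ exchanges $t-\frac12$ and $t+\frac12$. The length $\ell(w)$ is the number of $\Gamma$-orbits of inversions $\{x,y\}$ of $w$. The Bruhat order satisfies
\begin{equation}\label{bruhat}
w\leq w'\ \Longrightarrow\ w[x,y]\leq w'[x,y],\qquad\text{where } w[x,y]=\#\{x'\leq x: w(x')\geq y\}.
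\end{equation}
See \cite[\S8.4]{BB}. Conjugation by $x\mapsto x+n$ is an automorphism $\theta$ of $W$ with $\theta(s_t)=s_{n-t}$. Let $W^{(t)}$ be the stabilizer of $(-\infty,t)$. It is generated by the simple reflections other than $s_t$.

A chain has \emph{type} $w$ if there are vectors $e_x$, $x\in\HH$, with $e_{x-2n}=pe_x$, such that $L_t=\langle e_x:x<t\rangle$ and $\tau L_t=\langle e_{w(x)}:x<t\rangle$ for all $t$. The chains of type $w$ form the affine Deligne-Lusztig variety $X_w=X_w(1)$ of the split group $\Sp(C)$. The union $X_{\leq w}=\bigcup_{w'\leq w}X_{w'}$ is closed, and
\[
X=\bigsqcup_{w\in\calA}X_w,\qquad \calA=\{w\in W:|w(x)-x|\leq n\text{ for all }x\}.
\]

Let $w\in\calA$. Call $x$ \emph{right extremal} if $w(x)=x+n$, and \emph{left extremal} if $w(x)=x-n$. By \eqref{bruhat}, both properties persist when $w$ is replaced by a larger element of $\calA$. Let $\calA^0\subset\calA$ consist of the $w$ for which $x$ and $x+n$ are never both right extremal. Equivalently, there is no right extremal $x\in(0,n)$ for which $x^*$ is left extremal. Put
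\[
h(w)=\#\{x<0:w(x)>0\}.
\]

\begin{lemma}\label{slopes}
Consider a symplectic isocrystal of dimension $2n$ over an algebraically closed field, with Frobenius $\tau$ of arbitrary slopes, which contains a chain of type $w\in\calA$. Its slopes lie in $[-\frac12,\frac12]$. The multiplicity of $\frac12$ is the number of classes $x$ such that $x$ and $x+n$ are both right extremal. The sum of the positive slopes is at most $h(w)$.
\end{lemma}

\begin{proof}
The slopes are symmetric about $0$, and $p\tau^2$ preserves each $L_t$. Put $\mathrm{gr}_x=L_{x+1/2}/L_{x-1/2}$. The map $\tau:\mathrm{gr}_x\to\mathrm{gr}_{x+n}$ is non-zero exactly when $x$ is right extremal. This computes the rank of the unit root part of $p\tau^2$. The last claim is Mazur's inequality, since $(L_0+\tau L_0)/L_0$ has length $h(w)$.
\end{proof}

\begin{corollary}\label{open}
If $w\in\calA$ and $X_w\neq\emptyset$, then $w\in\calA^0$. If $w$ is maximal in $\calA^0$, then $X_w$ is open in $X$. \qed
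\end{corollary}

\section{Affine Deligne-Lusztig varieties}

\subsection{The reduction method}\label{reduction}
For $w\in W$ we put
\[
f(w)=2\dim X_w-\ell(w).
\]
We use the following known results. In the first two, $s$ is a simple reflection, and the identifications are $\Sp(C)$-equivariant and hold up to universal homeomorphism.
\begin{itemize}
\item[(D1)] If $\ell(sws)=\ell(w)$, then $X_w\cong X_{sws}$.
\item[(D2)] If $\ell(sws)=\ell(w)-2$, then $X_w$ is the disjoint union of a closed subset which is an $\mathbb A^1$-bundle over $X_{sws}$ and an open subset which is a $\mathbb G_m$-bundle over $X_{ws}$. Hence $f(w)=\max(f(sws),f(ws)+1)$.
\item[(D3)] Any $w$ can be carried to an element of minimal length in its conjugacy class by conjugations by simple reflections which do not increase the length. Two elements of minimal length in one class have the same image in the cocenter of the Hecke algebra.
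\item[(D4)] If $w$ has minimal length in its class, then $X_w\neq\emptyset$ if and only if $w$ has finite order. In that case $\dim X_w=\ell(w)$.
\item[(D5)] If $w$ is not a $P$-alcove for any proper semistandard parabolic subgroup $P$, then $X_w\neq\emptyset$.
\end{itemize}
For (D1) and (D2) see \cite[Corollary 2.5.3]{GH10} and \cite[\S3.1]{GHN20}. For (D3) see \cite{HN14}, for (D4) see \cite[Theorems 3.5 and 4.8]{He14}, and for (D5) see \cite[Theorem A]{GHN15}. Non-emptiness and dimension do not depend on the characteristic of the local field, see \cite[\S6]{He14} and \cite[Remark 1.3]{MV20}.

Let $x<y$ be neighbouring points, exchanged by $s$. Then $ws<w$ and $sw<w$ are equivalent, respectively, to
\[
\text{(R)}\quad w(x)>w(y),\qquad\qquad\text{(L)}\quad w^{-1}(x)>w^{-1}(y).
\]
If exactly one of them holds, we call the pair \emph{neutral}, and (D1) applies. If both hold and $s$ does not exchange $w(x)$ and $w(y)$, we call the pair \emph{reducing}, and (D2) applies.

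\begin{lemma}\label{nonempty}
Suppose that each cycle of $w$ on the set of classes contains a point $x$ with $w(x)<ln<x$ for some $l\in\ZZ$. Then $X_w\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $w$ is a $P$-alcove for a proper $P$. Then $w$ preserves a non-empty set $\Sigma$ of classes, disjoint from $-\Sigma$, which spans a member of the isotropic flag of $P$. The $P$-alcove condition for the long roots attached to $\Sigma$ says that all arrows $x\mapsto w(x)$ with $x\in\Sigma$ which cross $n\ZZ$ do so in the same direction. Replacing $\Sigma$ by $-\Sigma$ if necessary, none crosses to the left. This contradicts the hypothesis, so (D5) applies.
\end{proof}

\subsection{An upper bound for the dimension}
If $x<y$ and $w(x)>w(y)$, we say that the class of $x$ \emph{overtakes} the class of $y$. A strict partial order $\succ$ on the classes is \emph{admissible} for $w$ if $x\succ y$ implies $-y\succ-x$, and if $x\succ y$ whenever $x$ overtakes $y$. We define
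\[
e(w,\succ)=\#\{(x,y):x\succ y,\ w(x)\not\succ w(y)\},
\]
where $(x,y)$ and $(-y,-x)$ are counted as one pair.

Suppose the order is total, and number the upper $n$ classes $1,\dots,n$ increasingly. Then $e(w,\succ)$ is the length of the signed permutation induced by $w$. Recall that the length of a signed permutation $[a_1,\dots,a_l]$ is the number of inversions of this list plus $\sum_{a_i<0}|a_i|$, see \cite[\S8.1]{BB}.

\begin{proposition}\label{upper}
If $\succ$ is admissible for $w$, then $f(w)\leq e(w,\succ)$. Moreover $\dim X_w\leq\ell(w)$, with strict inequality if $w$ lies in none of the groups $W^{(t)}$.
\end{proposition}

For the total order given by the Weyl chamber of $w$, this is He's bound by the virtual dimension \cite{He14}. The proof is an algebraic form of the method of folded galleries, for which see \cite{GHKR, Sch}.

\begin{proof}
Let $\mathcal H$ be the Hecke algebra of $W$ over $\ZZ[\xi]$, with $H_s^2=\xi H_s+1$. A \emph{labelling} is an odd bijection $\lambda$ from the classes to $\{\pm1,\dots,\pm n\}$. It \emph{ascends} at $s_t$ if $\lambda(t-\frac12)<\lambda(t+\frac12)$. On the free module with basis the labellings, put
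\[
H_s[\lambda]=\begin{cases}[\lambda\circ s]+\xi[\lambda]&\text{if $\lambda$ ascends at $s$,}\\ [\lambda\circ s]&\text{otherwise.}\end{cases}
\]
An orbit of a finite standard parabolic subgroup contains exactly one labelling which ascends at none of its generators. On the span of this orbit the formulas give the regular representation of the Hecke algebra of that subgroup. Hence they define an $\mathcal H$-module.

Let $\Theta(w)$ be the trace of $H_w$. It is a polynomial in $\xi$ with non-negative coefficients. In case (D1) we have $\Theta(w)=\Theta(sws)$, and in case (D2) we have $\Theta(w)=\Theta(sws)+\xi\Theta(ws)$. We claim that
\begin{equation}\label{degree}
f(w)\leq\deg\Theta(w).
\end{equation}
By induction and (D3), (D4), we may assume that $w$ has finite order and minimal length, and we may replace it by any conjugate of the same length. Project the base alcove to the star of a fixed point of $w$. This projection commutes with $w$ and does not increase distances. So we may assume that $w\in W^{(t)}$ for some $t$. Some labelling ascends at all generators of $W^{(t)}$, and hence $\deg\Theta(w)=\ell(w)=f(w)$. This proves \eqref{degree}. No labelling ascends at every simple reflection, so the second sentence of the proposition follows.

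It remains to show that $\deg\Theta(w)\leq e(w,\succ)$. Choose a reduced word $w=r_l\cdots r_1$. A term of $\Theta(w)$ is a sequence $\lambda_0,\dots,\lambda_l=\lambda_0$ in which each step is of one of two kinds. Either $\lambda_i=\lambda_{i-1}\circ r_i$, or $\lambda_i=\lambda_{i-1}$ ascends at $r_i$. The degree of the term is the number of steps of the second kind. Put $\mu_i=\lambda_i\circ r_i\cdots r_1$. A step of the first kind does not change $\mu$. A step of the second kind exchanges the labels of two classes $x,y$, and those of $-y,-x$, where $x$ overtakes $y$ and $\mu_{i-1}(x)<\mu_{i-1}(y)$.

Let $\Phi(\mu)$ be the number of pairs $x\succ y$ with $\mu(x)>\mu(y)$, again identifying $(x,y)$ with $(-y,-x)$. Without this identification,
\[
2\Phi(\mu)=\#\{(x,y):x\succ y,\ \mu(x)>\mu(y)\}+\#\{x:x\succ-x,\ \mu(x)>0\}.
\]
Exchange the labels of $x\succ y$, where $\mu(x)<\mu(y)$. The first set gains $(x,y)$. For a class $z$ with intermediate label it may lose $(z,x)$ or $(y,z)$, but by transitivity it then gains $(z,y)$ or $(x,z)$ respectively. So the first count increases. The second count does not decrease, because $y\succ-y$ implies $x\succ-x$. Thus each step of the second kind increases the integer $\Phi$. The number of these steps is therefore at most $\Phi(\lambda_0\circ w)-\Phi(\lambda_0)\leq e(w,\succ)$.
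\end{proof}

We mostly use the following orders. Call $x$ \emph{rising} if $w(x)>x$. A rising class can be overtaken only by a rising class.

\begin{corollary}\label{standard}
Suppose that $w$ has no fixed point and that its rising classes are $P\sqcup E$, with $w(E)=-E$ and $|E|=\rho$. Let $P$ be totally ordered. Suppose that whenever a rising class $x$ overtakes a rising class $y$, we have $x\in P$, and either $y\in E$ or $y\prec x$ in $P$. Let $w_P$ be the signed permutation of $P$ induced by $w$, and let $q$ be its number of negative values. Then
\[
f(w)\leq T_\rho+2q\rho+\ell(w_P).
\]
If $P$ is a single path $x_1\to\dots\to x_l\to(-x_1)$ with $x_1\succ\dots\succ x_l$, the bound is $T_\rho+\rho+n$.
\end{corollary}

\begin{proof}
The order $P\succ E\succ-E\succ-P$, with no relations inside $E$, is admissible. The pairs counted by $e$ are the $T_\rho$ pairs in $E\times(-E)$, the $2q\rho$ pairs $(x,\pm c)$ with $c\in E$, $x\in P$ and $w(x)\in-P$, and $\ell(w_P)$ pairs inside $\pm P$. For a single path, $q=1$ and $\ell(w_P)=l=n-\rho$.
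\end{proof}

\subsection{A lower bound for the dimension}
Let $\nu_1\geq\dots\geq\nu_n\geq0$ be the $n$ largest slopes of a symplectic isocrystal of dimension $2n$. We put
\[
\hgt(\nu)=\#\{(x,y)\in\ZZ^2:1\leq x\leq n,\ 1\leq y\leq\nu_1+\dots+\nu_x\}.
\]

\begin{proposition}\label{purity}
Let $w\in\calA$. Suppose that $\hgt(\nu)\leq N$ for every symplectic isocrystal containing a chain of type $w$. Then every irreducible component of $X_{\leq w}$ has dimension at least $\ell(w)-N$.
\end{proposition}

This is a standard application of purity. Its proof uses the Shimura variety and is given in \S\ref{shimura}, independently of \S\ref{structure}.

\begin{corollary}\label{lower}
Let $w\in\calA$ with $X_w\neq\emptyset$ and $h=h(w)\leq n/2$. Then $f(w)\geq\ell(w)-2h(n-h-1)$.
\end{corollary}

\begin{proof}
We have $w\in\calA^0$. By Lemma \ref{slopes}, the points $(x,y)$ counted by $\hgt(\nu)$ satisfy $y\leq h$ and $2y<x$. There are at most $\sum_{y=1}^h(n-2y)=h(n-h-1)$ of them. Apply Proposition \ref{purity}, noting that $X_w$ is open in $X_{\leq w}$.
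\end{proof}

\section{The structure of the scheme $\calM_{\Iw}$}\label{structure}

\subsection{The components $\calY_\Lambda$}
Let $\omega$ assign a letter $+$, $-$ or $0$ to each point of $(0,n/2]$, with $\omega(n/2)\neq0$ if $n$ is odd. Define $w_\omega\in\calA^0$ by
\[
(w_\omega(x),w_\omega(x^*))=\begin{cases}(x\pm n,\ x^*\pm n)&\text{if }\omega(x)=\pm,\\ (x^*-n,\ x+n)&\text{if }\omega(x)=0.\end{cases}
\]

\begin{lemma}\label{words}
Each $X_{w_\omega}$ is non-empty and open in $X$.
\end{lemma}

\begin{proof}
The element $w=w_\omega$ is an involution. So its Newton point is zero and $X_w\neq\emptyset$. By Corollary \ref{open} it suffices to show that any $w'\geq w$ in $\calA^0$ equals $w$.

The two elements agree at the extremal points of $w$. Let $\omega(x)=0$. By descending induction on $x$ we may assume that they agree on $(x,x^*)$. The classes of $\pm(x,x^*)$ are then stable under both, and they are also the classes of $(x,x^*)$ and $(x,x^*)\pm n$. Apply \eqref{bruhat} to $w[x^*,x+n]$ and to $w[-x,n-x^*]$. We find that $w'$ sends one of $x,x^*$ into $\{x+n,x^*+n\}$, and the other into $\{x-n,x^*-n\}$. The two images lie in different $\Gamma$-orbits. Hence either $w'$ agrees with $w$ at $x$ and $x^*$, or one of these points is right extremal for $w'$ and the other is left extremal. The latter is impossible in $\calA^0$.
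\end{proof}

For a vertex lattice $\Lambda$ of type $t$, let $\calY_\Lambda\subset X$ be the closed subset where $L_t=\Lambda\otimes W_0$.

\begin{theorem}\label{vertex}
The subset $\calY_\Lambda$ is the perfection of a closed Deligne-Lusztig variety. It is an irreducible component of $X$, of dimension $T_n-\min(t,n-t)$.
\end{theorem}

\begin{proof}
Using $\theta$, we may assume that $t\leq n/2$. The chains through $\Lambda$ form the flag variety of $\Sp(2t)\times\Sp(2n-2t)$. In it, $\calY_\Lambda$ is the union of the Deligne-Lusztig varieties indexed by $\calA\cap W^{(t)}$.

Let $w_t=w_\omega$, where $\omega$ is $0$ on $(0,t)$ and $+$ elsewhere. It reverses $(-t,t)$ and $(n-t,n+t)$, and it adds $n$ on $(t,n-t)$. Counting inversions gives $\ell(w_t)=T_n-t$. Let $w\in\calA\cap W^{(t)}$ and $x\in(t,2n-t)$. The subset $w((t,x])$ of $(t,2n-t)$ contains $(t,x-n]$ and is contained in $(t,x+n]$. Among the subsets of that size with these properties, $w_t((t,x])$ is termwise the largest. By the tableau criterion, $w\leq w_t$.

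So $\calY_\Lambda$ is the closed Deligne-Lusztig variety of $w_t$. It is irreducible, since all generators of $W^{(t)}$ lie in $\calA$ and therefore occur in $w_t$. Finally, $X_{w_t}\cap\calY_\Lambda$ is open in $X_{w_t}$, and hence in $X$ by Lemma \ref{words}.
\end{proof}

\subsection{The smallest possible dimension}

\begin{lemma}\label{raise}
If $x$ is not left extremal for $w\in\calA$, then $x$ is right extremal for some $w'\geq w$ in $\calA$.
\end{lemma}

\begin{proof}
Suppose that $x$ is not extremal. The map $g(y)=w(y)+n$ permutes the classes and satisfies $y\leq g(y)\leq y+2n$. The interval $(x,g(x)]$ does not meet the class of $x$, but it contains $g(x)$. So $g$ sends some $y$ in this interval to a class outside it. This means that $x<y\leq w(x)+n$ and $w(x)<w(y)\leq x+n$. Multiply $w$ on the right by the reflection exchanging $x$ and $y$. The result is a larger element of $\calA$ with a larger value at $x$. Now repeat.
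\end{proof}

Thus every element of $\calA$ lies below one for which all points are extremal. For such an element, each right extremal class overtakes each left extremal class exactly once, and there are no other inversions. So these elements have length $T_n$, and they are the maximal elements of $\calA$. We call one of them \emph{ordinary} if, for each $x\in(0,n)$ with $x\neq x^*$, the points $x$ and $x^*$ move in opposite directions.

\begin{lemma}\label{dichotomy}
Every $w\in\calA^0$ lies below a non-ordinary maximal element of $\calA$, or belongs to $W^{(k)}\cup W^{(n-k)}$.
\end{lemma}

\begin{proof}
We may assume that $w$ is maximal in $\calA^0$. Suppose that some $x\in(0,n)$ with $x\neq x^*$ is right extremal. Then $x^*$ is not left extremal. By Lemma \ref{raise}, both are right extremal for some maximal element above $w$. The case of a left extremal $x$ follows by applying the lemma to $-x^*$.

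So assume that no point of $(0,n)$ other than $n/2$ is extremal. If $n$ is odd, we may apply $\theta$ to arrange that $n/2$ is not right extremal. Put $t_0=n-k$ and let $t<t_0$. If $ws_t>w$, then $ws_t\in\calA$, and its extremal points in $(0,n)$ are among $t\pm\frac12$ and $n/2$. No two of these are exchanged by $*$. So $ws_t\in\calA^0$, contrary to maximality.

Therefore $w$ is decreasing on $(-t_0,t_0)$. We also have $w(\frac12-t_0)\leq t_0-\frac12$. For odd $n$ this holds because $w\in\calA$, and for even $n$ because $\frac12-t_0$ is not extremal. Hence $w$ preserves $(-t_0,t_0)$. No point can jump across this interval, because $2t_0\geq n$. Thus $w\in W^{(t_0)}$.
\end{proof}

\begin{theorem}\label{minimum}
If $n\geq3$, every irreducible component $Z$ of $X$ satisfies $\dim Z>T_n-k(n-k)$.
\end{theorem}

\begin{proof}
Let $w\in\calA^0$ be the generic type on $Z$. If $w\in W^{(k)}\cup W^{(n-k)}$, then $Z=\calY_\Lambda$ for some $\Lambda$ of type $k$ or $n-k$. Its dimension is $T_n-k$, and this suffices because $n-k\geq2$.

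Otherwise $Z$ is a component of $X_{\leq w'}$ for a non-ordinary maximal element $w'$. By Lemma \ref{slopes}, an isocrystal with a chain of type $w'$ has slopes at most $\frac12$, and the multiplicity of $\frac12$ is less than $2k$. So the point $(2k,k)$ is not counted by $\hgt(\nu)$, and
\[
\hgt(\nu)\leq\sum_{x=1}^n\lfloor x/2\rfloor-1=k(n-k)-1 .
\]
Apply Proposition \ref{purity}.
\end{proof}

\subsection{A family of open strata}
Fix $m$ with $1\leq m\leq k$, and put $r=n-2m$. Let $Q=\{b,b+1,\dots,b+m-1\}$ be a set of points lying strictly between two consecutive multiples of $n/2$. Put $a=b+m-1-n$. Let $R$ be the set of points of $(0,n)$ which are not congruent modulo $n$ to a point of $\pm Q$. It has $r$ elements and is stable under $*$. Define $w=w_Q\in\calA^0$ by
\[
w(x)=x+n\quad(x\in R\cup(Q-n)),\qquad w(x)=x+n-1\quad(x\in Q\setminus\{b\}),\qquad w(b)=a .
\]
On classes, its cycles are $c\leftrightarrow-c^*$ for $c\in R$, the cycle
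\[
a\to a+n\to a-1\to a-1+n\to\dots\to b-n\to b\to a
\]
of length $2m$, and the negative of this cycle.

\begin{lemma}\label{block}
The element $w_Q$ has length $T_n-m+1$ and is maximal in $\calA^0$.
\end{lemma}

\begin{proof}
Start from the maximal element of $\calA$ for which $b$ is left extremal, while $R$, $Q-n$ and $Q\setminus\{b\}$ are right extremal. Raise the image of $b$ from $b-n$ to $a$ by $m-1$ left multiplications by simple reflections. Each of them lowers the length, and the result is $w$.

Let $w'\geq w$ in $\calA^0$. Then $w'$ agrees with $w$ outside the classes of $\pm Q$. In particular $Q-n$ is right extremal for $w'$, so no point of $Q$ is. By \eqref{bruhat}, at least $m-1$ points $y\leq b+m-1$ satisfy $w'(y)\geq b+n$. They lie in $Q$ and satisfy $w'(y)\leq y+n-1$. This forces $w'=w$ on $Q\setminus\{b\}$. Since $w[-b,-a]\geq1$, some $y\geq b$ satisfies $w'(y)\leq a$. This $y$ lies in $Q$, so it is $b$. Hence $w'(b)\in Q-n$, and the only value left is $a$.
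\end{proof}

We put
\[
\varphi_i=T_r+2m+2i-1 .
\]
A direct computation gives
\begin{equation}\label{numerics}
\ell(w_Q)-2(m-1)(n-m)=\varphi_{r+1},\qquad \tfrac12(\ell(w_Q)+\varphi_i)=T_n-m(n-m)+i .
\end{equation}

\begin{theorem}\label{existence}
For $1\leq i\leq r+1$ there is a choice of $Q$ such that $X_{w_Q}$ has an open subset of dimension $T_n-m(n-m)+i$.
\end{theorem}

We treat the two ends of the range here, and the remaining cases in \S\ref{middle}.

\begin{proof}[Proof for $i=r+1$]
Take $Q\subset(-n,0)$. Then $h(w)=m-1$. The cycle of $b$ contains the arrow $b\mapsto a$, which crosses $-n$ to the left. Every other cycle contains a left extremal point. So $X_w\neq\emptyset$ by Lemma \ref{nonempty}, and $f(w)\geq\varphi_{r+1}$ by Corollary \ref{lower} and \eqref{numerics}.

All rising classes except $-b$ move by at least $n-1$, so they are never overtaken. List the rising classes in increasing order as follows: first $-b$, then $R$ in its natural order, then the path from $a$ to $b-n$ read backwards. Place them above their negatives. This total order is admissible. The signed permutation is
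\[
[-n,\ -(r+1),\dots,-1,\ r+2,\dots,n-1],
\]
of length $n+T_{r+1}=\varphi_{r+1}$. By Proposition \ref{upper}, $f(w)=\varphi_{r+1}$. So $X_w$ itself has the required dimension.
\end{proof}

\begin{proof}[Proof for $i=1$ and $r\geq2$]
Take $b=n-m+\frac12$, so that $a=-\frac12$. The point $c=b-1$ lies in $R$, and $c\neq c^*$. The pair $(-\frac12,\frac12)$ is reducing for $w$, and the pair $(c,b)$ is reducing for $ws_0$. Let $s$ exchange $c$ and $b$, and put $z=ws_0s\in\calA$. By (D2), $X_w$ has an open subset of dimension $\dim X_z+2$. So we must show that $f(z)=\varphi_0$.

The rising classes of $z$ are $E=R\setminus\{c,c^*\}$ and the $2m+2$ members of the path
\[
c^*\to-c\to\tfrac12\to a+n\to\dots\to b\to(-c^*).
\]
The map $z$ is increasing on its rising points. Corollary \ref{standard} gives $f(z)\leq T_{r-2}+r-2+n=\varphi_0$. Every cycle of $z$ contains a left extremal point, so $X_z\neq\emptyset$. As $h(z)=m$, Corollary \ref{lower} gives $f(z)\geq\ell(w)-2-2m(n-m-1)=\varphi_0$.
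\end{proof}

\subsection{The intermediate dimensions}\label{middle}
We now prove Theorem \ref{existence} when $2\leq i\leq r$ or $i=r=1$. Put $j=r-i$ and $d=b+m$, where $b$ is chosen as follows.
\begin{itemize}
\item \emph{Case I: $j<i$.} Take $b=j+\frac12$. Then $d\leq d^*$ and $-a>a+n$.
\item \emph{Case II: $j\geq i$.} Take $b=j+m+\frac12$. Then $i\geq2$ and $-a=i+\frac12$. The points $-a,\dots,-a+m-1$ are smaller than $b$.
\end{itemize}
In both cases $d\in R$ and $d^*=-a-1$. Exactly $j$ points of $R$ are smaller than $b$, and $i$ are larger. Put $R'=R\setminus\{d,d^*\}$.

The pair $(a,a+1)$ is reducing for $w=w_Q$. Let $v$ be obtained from $w$ by exchanging the images of these two points, so that
\[
v(a)=d-2n,\qquad v(a+1)=a+n .
\]
By (D2), $X_w$ has an open subset of dimension $\dim X_v+1$. So it suffices to prove
\begin{equation}\label{goal}
f(v)=\varphi_i-1 .
\end{equation}

Let $\Xi$ denote the path $a+1\to a+n\to a-1\to\dots\to b-n$ of $v$, which has $2m-1$ members. For $m=1$ it consists of $a+1$ alone. Its last member is $\pi=v^{-1}(b)$. Thus $\pi=a-m+1$ if $m\geq2$, and $\pi=a+1$ if $m=1$. The rising classes of $v$ are those of $R'$ and of the paths
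\[
d\to\Xi\to(b),\qquad -b\to-a\to(-d),
\]
where a class in parentheses is not part of the path. If $d=d^*$, then $-d=a+1$. In that case $d$ must be omitted and the two paths join up.

\medskip
\noindent\emph{Step 1: moving points.}
We describe conjugations by dragging a point along $\RR$, together with its $\Gamma$-orbit. Points keep their names and the permutation is carried along. Each configuration is identified with $\HH$ by the increasing $\Gamma$-equivariant bijection. When a point passes a neighbour, the element of $W$ is conjugated by the simple reflection exchanging the two.

In Case II we first drag the point $c_0=-a-2\in R'$ to the position $-a+m-\frac12$. We have $c_0^*=d+1$ and $v^{\pm1}(c_0)=2n-d-1$. The point $c_0$ passes $y=-a-1,\dots,-a+m-1$. For each of these, one of $v(y),v^{-1}(y)$ is at least $2n-d$ and the other is less than $n$. So all these steps are neutral.

In both cases we now drag $b$ to the left, to the position $-\frac14$. Suppose that $b$ is about to pass $y$. Conditions (R) and (L) read $v(y)>a$ and $v^{-1}(y)>\pi$. The possibilities are listed below, and the last three rows occur only in Case II.
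\[
\begin{array}{l|l|l|l}
y&v(y)&v^{-1}(y)&\text{the pair }(y,b)\\ \hline
y\in R'&>n&>n&\text{reducing}\\
-b&-a&-\pi&\text{reducing}\\
-a+l,\ 0<l<m&<a&>n&\text{neutral}\\
-a&>n&\text{just below }a&\text{reducing if $m\geq2$, else neutral}\\
-a-1&>a\text{ iff }m=1&>n&\text{reducing if $m=1$, else neutral}
\end{array}
\]
There are exactly $j+1$ reducing steps. Let $v'$ be the final element. At a reducing step, let $z$ be obtained by exchanging the images of $y$ and $b$. By (D1) and (D2),
\begin{equation}\label{branches}
f(v)=\max\big(f(v'),\ \max_z f(z)+1\big),\qquad \ell(v')=\ell(w)-2j-3 .
\end{equation}

\medskip
\noindent\emph{Step 2: we have $f(v')=\varphi_i-1$.}
Identify the final configuration with $\HH$. The only $\Gamma$-orbits not in their original place are those of $b$ and of the points of $R'$ which $b$ has passed. The latter have moved to the right inside $(0,n)$, and this shortens the arrows $c\mapsto2n-c^*$. The arrows $\pi\mapsto b\mapsto a$ now stay inside $(-n,0)$. Hence $v'\in\calA$ and $h(v')=m-1$.

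Each cycle of $v'$ contains one of the arrows $a\mapsto d-2n$, $2n-d\mapsto d^*$, or $2n-c^*\mapsto c$ with $c\in R'$. So $X_{v'}\neq\emptyset$ by Lemma \ref{nonempty}. Corollary \ref{lower}, \eqref{numerics} and \eqref{branches} give
\[
f(v')\geq\varphi_{r+1}-2j-3=\varphi_i-1 .
\]

For the opposite inequality, let $u$ be obtained from $w$ by dragging $b$ to $-\frac14$. The pair $(a,a+1)$ is reducing for $u$. Exchanging its images gives $v'$, up to the neutral move of $c_0$ in Case II. So $f(v')\leq f(u)-1$ by (D2).

List $n$ classes in increasing order as follows: the $j$ smallest points of $R$, then $b$, then the $i$ largest points of $R$, then the path from $a$ to $u^{-1}(b)$ read backwards. Place them above their negatives. This order is admissible for $u$. Indeed, $u$ is increasing on the rising points outside the class of $-b$. The class $b$ overtakes no rising class, and it is overtaken only by members of the path and by the $i$ largest points of $R$.

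In the resulting signed permutation, the negative entries are the negatives of $\{1,\dots,r+1\}\setminus\{j+1\}$. The only inversions are formed by the entry $n$, which stands in place $j+1$. So its length is
\[
T_{r+1}-(j+1)+(n-j-1)=\varphi_i .
\]
Proposition \ref{upper} gives $f(u)\leq\varphi_i$, as required.

\medskip
\noindent\emph{Step 3: we have $f(z)\leq\varphi_{i-1}$ at each reducing step.}
We first find which rising classes of $z$ overtake each other. Up to translation by $2n$, a rising arrow ends in $(0,n)$ or in $(n,2n)$. Arrows of different kinds do not cross.

The arrows ending in $(0,n)$ do not cross each other, apart possibly from $-y\mapsto-a$. This arrow could overtake only the arrow ending at $b$, and only if $b<-a$. But in that case $-y\geq a+1\geq z^{-1}(b)$, so it does not. It can be overtaken by members of $\Xi$, but only in Case II, since $-a>a+n$ in Case I. The arrows ending in $(n,2n)$ cross only as a result of the move of $c_0$. Thus in Case I no rising class overtakes another, and in Case II the only possibilities are
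\begin{equation}\label{overtaking}
\begin{gathered}
\text{$-y$ is overtaken by members of $\Xi$;}\qquad\text{$c_0^*$ is overtaken by $d$ and members of $\Xi$;}\\
\text{$z^{-1}(-c_0^*)$ is overtaken by $z^{-1}(-d)$.}
\end{gathered}
\end{equation}

Suppose that $y=c\in R'$ or $y=-b$. Put $E=R'\setminus\{c,c^*\}$ in the first case and $E=R'$ in the second. The other rising classes form the set $P$ in the following table.
\[
\begin{array}{l|l|c|l}
&P&|E|&\text{bound for }f(z)\\ \hline
y=c\neq c^*,\ d\neq d^*&d\to\Xi\to b\to(-c^*),&r-4&\varphi_1\\
&c^*\to-c\to-a\to(-d)&&\\
y=c=c^*&d\to\Xi\to b\to-c\to-a\to(-d)&r-3&\varphi_0-r+1\\
y=c,\ d=d^*&c^*\to-c\to-a\to\Xi\to b\to(-c^*)&r-3&\varphi_0-r+1\\
y=-b,\ d\neq d^*&d\to\Xi\to b\to-a\to(-d)&r-2&\varphi_0\\
y=-b,\ d=d^*&\text{the cycle }\Xi\to b\to-a\to\Xi&r-1&\varphi_0-r+1
\end{array}
\]
In the last four cases, order $P$ decreasingly from left to right. By \eqref{overtaking}, Corollary \ref{standard} applies and gives the stated bounds. For the cycle we have $q=0$ and $\ell(z_P)=2m$.

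In the first case use the order
\[
c^*\prec-c\prec b\prec-a\prec\Xi\prec d,
\]
with $\Xi$ decreasing along its arrows. It is compatible with \eqref{overtaking}, also when $c=c_0$. With $l=|P|=2m+4$ we find
\[
z_P=[2,\,4,\,-1,\,-l,\,3,\,5,\,6,\dots,l-1],\qquad \ell(z_P)=2m+11,\qquad q=2 .
\]
So $f(z)\leq T_{r-4}+4(r-4)+2m+11=\varphi_1$. This case requires $r\geq4$, and hence $i\geq2$. All the bounds in the table are therefore at most $\varphi_{i-1}$.

There remains the step of Case II with $y=-a$ if $m\geq2$, or with $y=-a-1$ if $m=1$. The rising classes are now $E=R'$, a path $P$ with $2m+1$ members, and one point $x_0$ with $z(x_0)=-x_0$. Explicitly,
\[
\begin{array}{lll}
P:\ d\to\Xi\to b\to(-d),&x_0=a,&\text{if }m\geq2,\\
P:\ d\to\Xi\to-a\to(-d),&x_0=-b,&\text{if }m=1.
\end{array}
\]
The class $x_0$ overtakes no rising class, and it is overtaken only by members of $P$. The members of $E$ which overtake $-x_0$ are $\frac12,\dots,-a-3$ and their images under $*$. They form a set $E_0$ with $2(i-2)$ elements. The move of $c_0$ was made in order to exclude $c_0$ and $c_0^*$ from this set.

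Take the order $P\succ E\succ-E\succ-P$, with $P$ decreasing along its arrows. Add the relations
\[
P\succ x_0\succ-x_0\succ-P,\qquad E_0\succ-x_0,\qquad x_0\succ-E_0 .
\]
The result is an admissible partial order. The pairs not involving $\pm x_0$ contribute $T_{r-2}+2(r-2)+2m+1$ to $e(z,\succ)$. The other contributions come from $(x_0,-x_0)$, from the two pairs $(x,\pm x_0)$ with $x$ the last member of $P$, and from the pairs $(c,-x_0)$ with $c\in E_0$. Hence
\[
f(z)\leq T_{r-2}+2(r-2)+2m+1+3+2(i-2)=\varphi_{i-1}.
\]

Since $\varphi_{i-1}+1=\varphi_i-1$, Steps 2 and 3 and \eqref{branches} prove \eqref{goal}. This completes the proof of Theorem \ref{existence}. \qed

\subsection{Summary and the case $n=3$}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{minimum} and Proposition \ref{upper}, the dimension of each component is greater than $T_n-k(n-k)$ and at most $T_n$.

Conversely, $X_{w_Q}$ is open in $X$ by Lemma \ref{block} and Corollary \ref{open}. The closure of an irreducible component of an open subset is an irreducible component of $X$. So, for $1\leq m\leq k$, Theorem \ref{existence} gives a component of every dimension $d$ with
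\[
T_n-m(n-m)<d\leq T_n-(m-1)(n-m+1).
\]
These ranges cover all $d$ with $T_n-k(n-k)<d\leq T_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The first two sentences of (1) are Theorem \ref{vertex}. Two vertex lattices lie in a common chain exactly when one contains the other. They then lie in a common $\tau$-stable chain, which is a point of $X$. Part (2) follows from Lemma \ref{words}, since the sets $X_{w_\omega}$ are disjoint and stable under $\Sp(C)$.

Let $n=3$. The $\calY_\Lambda$ give four orbits, of dimensions $6,5,5,6$. Let $Z$ be any other component, with generic type $w$. Then $w$ lies in no $W^{(t)}$. By Theorem \ref{minimum} and Proposition \ref{upper}, $5\leq\dim Z<\ell(w)$. So $w$ is a maximal element of $\calA$ which lies in $\calA^0$ and in no $W^{(t)}$. There are two such elements, namely $w=s_2s_3s_0s_1s_0s_2$ and $\theta(w)$. By symmetry it is enough to treat the first.

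By (D2), $X_w$ is the union of an $\mathbb A^1$-bundle over $X_{s_3s_0s_1s_0}$ and a $\mathbb G_m$-bundle over $X_{ws_2}$. We have $ws_2=s_0(s_2s_3s_1)s_0$. The variety of the Coxeter element $s_0s_2s_3s_1$ is empty by (D4). So $X_{ws_2}$ is an $\mathbb A^1$-bundle over $X_{s_2s_3s_1}$. Each of $X_{s_3s_0s_1s_0}$ and $X_{s_2s_3s_1}$ is a single $\Sp(C)$-orbit of irreducible classical Deligne-Lusztig varieties, of dimension $4$ and $3$ respectively. Hence the open subset $X_w$ contributes exactly two orbits of components, both of dimension $5$.
\end{proof}

\section{Applications to Shimura varieties}\label{shimura}

\subsection{The integral model}
Choose an indefinite quaternion algebra $B$ over $\QQ$, a positive involution of $B$, and a compatible alternating form on $B^n$, which together induce the datum of \S\ref{datum} at $p$. Fix a sufficiently small level away from $p$. Let $Sh_{\Iw}$ be the reduced geometric special fiber of the moduli scheme of \cite[Definition 6.9]{RZ96}.

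As in Lemma \ref{lattice}, a geometric point gives a symplectic isocrystal $(N_0,\tau)$ with a chain of some type $w\in\calA$. The slopes of the abelian variety are obtained from those of $\tau$ by adding $\frac12$. Let $Sh_w$ be the locus of type $w$. We use two standard facts.
\begin{enumerate}
\item The scheme $Sh_{\Iw}$ is \'etale locally isomorphic to the reduced special fiber of the local model \cite{RZ96}, compatibly with types. Over $W_0$, passing to $0$-components identifies this local model with the one for $\mathrm{GSp}(2n)$ at Iwahori level. Its special fiber is the union of the Schubert varieties indexed by $\calA$ \cite{Go03}. Hence $Sh_{\leq w}$ is closed of pure dimension $\ell(w)$, and $Sh_w$ is dense in it.
\item The supersingular locus $Sh^{ss}_{\Iw}$ is non-empty, as it contains points isogenous to the $n$-th power of an abelian surface with multiplication by $B$. By the uniformization theorem \cite[Theorem 6.30]{RZ96}, a disjoint union of copies of $\calM_{\Iw}$ maps onto $Sh^{ss}_{\Iw}$ by an \'etale morphism which preserves types.
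\end{enumerate}

\subsection{Purity and uniformization}

\begin{proof}[Proof of Proposition \ref{purity}]
By (2), it suffices to show that each closed supersingular point $x$ of $Sh_{\leq w}$ lies on an irreducible supersingular subvariety of $Sh_{\leq w}$ of dimension at least $\ell(w)-N$. Let $Y$ be an irreducible component of $Sh_{\leq w}$ through $x$. By (1), it has dimension $\ell(w)$, and its generic Newton polygon satisfies $\hgt(\nu)\leq N$.

Suppose that $Y$ is not supersingular. By the purity theorem \cite[Theorem 4.1]{dJO}, the locus in $Y$ where the Newton polygon is not the generic one has pure codimension one. Replace $Y$ by a component of this locus through $x$. The integer $\hgt(\nu)$ drops, because the break points of a Newton polygon are integral. So after at most $N$ steps $Y$ is supersingular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
The source and the target of a surjective \'etale morphism have the same set of dimensions of irreducible components. So the theorem follows from (2) and Theorem \ref{thm2}.
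\end{proof}

\end{document}
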